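# Exact Superstring Backgrounds in String Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract**

A non-perturbative formulation of string theory should contain every superstring background as a classical solution. Honda, Sato and Tohshima embedded the five ten-dimensional supergravities in one string geometry model, but with R-R fields their truncation holds only as $\alpha'\to0$. In this paper, we remove this limit by constructing a two-derivative model with the same NS-NS action and a new R-R term. Its background configurations solve the equations of motion, for arbitrarily extended strings, if and only if the embedded fields solve type IIA, IIB, I or heterotic supergravity. The same model contains massive IIA supergravity, and its type II sector has T-symmetry. We regularize the string by $N$ points, and the results hold for every $N$. We also show that the original model is exact with ultralocal R-R flux only when the dilaton and axion are constant and the NS-NS three-form vanishes.

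## 1. Introduction

String perturbation theory starts from a given background and has no means of choosing one. String geometry theory [1] aims to make this choice dynamical. It is a gravitational theory on the manifold of string configurations, so a first requirement is that the known backgrounds occur among its solutions.

Honda and Sato [2] established this for the bosonic backgrounds. Their fields depend on the whole string $X(\bar\sigma)$ through expressions such as $G_{\mu\nu}(X(\bar\sigma))$, as the couplings of a sigma model do. No limit is needed in their truncation.

Honda, Sato and Tohshima [3] extended the construction to all five superstring theories. With R-R fields, however, they had to shrink the string to a point by taking $\alpha'\to0$. They reported that they could not avoid this step, and related it to the difficulty of R-R backgrounds in the NS-R formalism. Later work derived perturbative strings around backgrounds without R-R flux [4–6], and argued that T-symmetry almost fixes the action for the minimal set of fields [7,8]. We know of no work that removes the limit.

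In this paper, we give a single model in which the limit is unnecessary:

- Every type IIA, IIB, $SO(32)$ type I, and $SO(32)$ and $E_8\times E_8$ heterotic background is embedded exactly, with the NS-NS configuration of [2,3] unchanged.
- Massive IIA backgrounds, which are absent from [3], are embedded as well, although the action has no mass parameter.
- The type II sector keeps general covariance, the form gauge symmetries and T-symmetry.

The price is a larger R-R sector. The potential carries a label for a point of the string, and two auxiliary fields accompany it. To explain this change, we determine precisely when the truncation of [3] is exact in the original model.

We use two ideas from other contexts. R-R fields form an $O(D,D)$ spinor [9–11], and such spinors can be reduced by an isotropic subbundle, as in the reduction of Courant algebroids [12–14]. Here we make the subbundle a dynamical field and show that its equation of motion holds identically on string backgrounds.

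Sec. 2 defines the model, and Sec. 3 proves the truncation to the type II supergravities. Sec. 4 finds the obstructions in the original model. Sec. 5 treats the heterotic and type I theories, and Sec. 6 proves T-symmetry. Sec. 7 discusses the scope of the results.

## 2. String geometry model

A string manifold has coordinates $(\bar{\mathbf E},\bar\tau,\mathbf X^\mu(z))$, where $z=(\bar\sigma,\bar\theta)$ [1]. The supervierbein $\bar{\mathbf E}$ is a discrete variable that is never differentiated in the action. The equations of motion hold for each $\bar{\mathbf E}$ separately, so we suppress it.

The configurations of [3] contain the factor $\delta_{zz}$, which must be regularized. We let $z$ take $N$ values, called sites, in the spirit of the evaluation of the energy in [3]:

$$
\int d\bar\sigma\,d^2\bar\theta\,\hat{\mathbf E}\to\sum_z w_z,\qquad
\delta_{zz'}\to\begin{cases}1/w_z&(z=z')\\ 0&(z\neq z').\end{cases}
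\tag{1}
$$

Each site carries ten commuting coordinates $x_z^\mu$, and Grassmann components are not treated separately. The string manifold becomes $\mathcal M=\mathbb R\times M^N$, of dimension $D=10N+1$, where $M$ is the spacetime.

For a tensor $f$ on $M$, let $f^{(z)}$ be its pullback along $x_z$. We call a field of the form $\sum_z f^{(z)}$ *ultralocal*. The weights $w_z$ cancel in the NS-NS configuration of [2,3], which reads

$$
\mathbf G=\varepsilon\,d\bar\tau^2+\sum_zG^{(z)},\qquad
\Phi=\sum_z\phi^{(z)},\qquad
\mathbf B=\sum_zB^{(z)} .
\tag{2}
$$

We allow both $\varepsilon=-1$, as in [3], and $\varepsilon=+1$, as in [8]. The limit $\alpha'\to0$ in [3] replaces $e^{2\Phi}$ by $e^{2\phi(x)}$, which corresponds to $N=1$. We call a truncation *exact* if it holds for every $N$ and at every point $(\bar\tau,x_1,\dots,x_N)$.

Let $\Lambda$ be the bundle of polyforms, that is, sums of forms of all degrees. We write

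$$
\begin{gathered}
\langle\alpha,\beta\rangle=\sum_p\frac1{p!}\alpha_{I_1\cdots I_p}\beta^{I_1\cdots I_p},\qquad |\alpha|^2=\langle\alpha,\alpha\rangle,\\
T_{IJ}[\alpha]=\langle\iota_I\alpha,\iota_J\alpha\rangle,\qquad
J_{IJ}[\alpha]=\langle\iota_J\iota_I\alpha,\alpha\rangle,\\
d_H=d+H\wedge,\qquad
d_H^\dagger=-G^{IJ}\iota_I\nabla_J+\tfrac1{3!}H^{IJK}\iota_K\iota_J\iota_I .
\end{gathered}
\tag{3}
$$

Here $d_H^\dagger$ is the formal adjoint of $d_H$. The metric variation of $|\alpha|^2$ is $\delta G^{IJ}T_{IJ}[\alpha]$, and $\langle\alpha,b\wedge\alpha\rangle=\langle J[\alpha],b\rangle$ for any two-form $b$.

The model of [3] is

$$
\begin{gathered}
S_0=\int\!\sqrt{|\mathbf G|}\,\Big(e^{-2\Phi}\mathcal L-\tfrac14|\tilde{\mathbf F}|^2\Big),\\
\mathcal L=\mathbf R+4|d\Phi|^2-\tfrac12|\tilde{\mathbf H}|^2-\operatorname{tr}|\mathbf F|^2 .
\end{gathered}
\tag{4}
$$

The Hermitian matrix gauge field $\mathbf A$ has field strength $\mathbf F$ and Chern–Simons form $\omega_3(\mathbf A)$. The other field strengths are $\mathbf H=d\mathbf B$, $\tilde{\mathbf H}=\mathbf H-\omega_3(\mathbf A)$ and $\tilde{\mathbf F}=d_{\mathbf H}\mathbf C$. The degrees of $\tilde{\mathbf F}$ run from 1 to 9 in [3] and are unbounded in [7,8]. We have rescaled $\mathbf C$ by a constant.

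We keep $\mathcal L$ and replace the last term of $S_0$. A section $v=V+\xi$ of $T\mathcal M\oplus T^*\mathcal M$ acts on polyforms by

$$
v\cdot\alpha=\iota_V\alpha+\xi\wedge\alpha .
\tag{5}
$$

The anticommutator of two such operators is the $O(D,D)$ pairing, and a subbundle $L$ is isotropic if this pairing vanishes on it. Let $L\cdot\Lambda$ be the span of all $v\cdot\alpha$ with $v\in L$. We consider those $L$ for which $\langle\ ,\ \rangle$ is non-degenerate on $L\cdot\Lambda$, which is an open condition. Let $\Pi_L$ be the orthogonal projector onto $(L\cdot\Lambda)^\perp$.

For each label $z$ we introduce a polyform $\mathbf C^z$, a real scalar $\lambda_z$, and an isotropic subbundle $L_z$ of rank $D-10$. All three are fields on the whole of $\mathcal M$, and all are varied. Our model is

$$
\boxed{\;S=\int\!\sqrt{|\mathbf G|}\,e^{-2\Phi}\Big(\mathcal L-\frac14\sum_z\lambda_z\,\big|\Pi_{L_z}\,d_{\mathbf H}\mathbf C^z\big|^2\Big).\;}
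\tag{6}
$$

The action refers to no product structure on $\mathcal M$ and is invariant under all of its diffeomorphisms. It is also invariant under permutations of the labels, under $\delta\mathbf B=d\chi$, and under $\delta\mathbf C^z=d_{\mathbf H}\chi^z$. As for $S_0$, Yang–Mills gauge invariance requires the R-R fields to vanish. We never turn on both kinds of field together.

Setting $\mathbf A=0$ or $\mathbf C^z=0$ is a consistent truncation, because neither field appears linearly. Without R-R fields, $S$ and $S_0$ coincide.

## 3. Consistent truncations to type IIA, massive IIA and IIB supergravities

In this section we set $\mathbf A=0$. We first derive the full equations of motion and then evaluate them on the string background configurations.

Take $\mu=\sqrt{|\mathbf G|}e^{-2\Phi}$, $\mathbf G^{IJ}$ and $\mathbf B$ as independent variables. The standard variation of the NS-NS action is

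$$
\delta\!\int\!\mu\,\mathcal L=\int\Big(\delta\mu\,\boldsymbol{\mathcal R}+\mu\,\delta\mathbf G^{IJ}\boldsymbol{\mathcal E}_{IJ}+\mu\,\langle\delta\mathbf B,\boldsymbol{\mathcal B}\rangle\Big),
\tag{7}
$$

where

$$
\begin{aligned}
\boldsymbol{\mathcal R}&=\mathbf R+4\nabla^2\Phi-4|d\Phi|^2-\tfrac12|\mathbf H|^2,\\
\boldsymbol{\mathcal E}_{IJ}&=\mathbf R_{IJ}+2\nabla_I\nabla_J\Phi-\tfrac12T_{IJ}[\mathbf H],\\
\boldsymbol{\mathcal B}_{IJ}&=e^{2\Phi}\nabla^K\big(e^{-2\Phi}\mathbf H_{KIJ}\big).
\end{aligned}
\tag{8}
$$

We write $\mathcal R,\mathcal E,\mathcal B$ for the same expressions on $M$.

To vary the R-R term, decompose

$$
d_{\mathbf H}\mathbf C^z=\mathcal F_z+\mathcal N_z,\qquad
\mathcal F_z=\Pi_{L_z}d_{\mathbf H}\mathbf C^z,\qquad
\mathcal N_z\in L_z\cdot\Lambda .
\tag{9}
$$

By Witt's theorem, $O(D,D)$ acts transitively on isotropic subspaces of a given dimension. Every variation of $L_z$ is therefore generated by a linear combination $X$ of operators $v\cdot w\cdot$, and it moves $L_z\cdot\Lambda$ to $(1+X)L_z\cdot\Lambda$.

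The quantity $|\mathcal F_z|^2$ is the stationary value of $|d_{\mathbf H}\mathbf C^z-\nu|^2$ over $\nu\in L_z\cdot\Lambda$, attained at $\nu=\mathcal N_z$. To first order we may thus replace $\nu$ by $(1+X)\mathcal N_z$, which gives

$$
\delta|\mathcal F_z|^2=\delta\mathbf G^{IJ}T_{IJ}[\mathcal F_z]+2\big\langle\mathcal F_z,\ \delta(d_{\mathbf H}\mathbf C^z)-X\mathcal N_z\big\rangle .
\tag{10}
$$

Parametrize the variations as $\delta\mathbf C^z=\eta-\delta\mathbf B\wedge\mathbf C^z$ and $X=Y-\delta\mathbf B\wedge$. Then $\delta(d_{\mathbf H}\mathbf C^z)=d_{\mathbf H}\eta-\delta\mathbf B\wedge d_{\mathbf H}\mathbf C^z$, and

$$
\delta|\mathcal F_z|^2=\delta\mathbf G^{IJ}T_{IJ}[\mathcal F_z]-2\langle J[\mathcal F_z],\delta\mathbf B\rangle
+2\langle\mathcal F_z,d_{\mathbf H}\eta\rangle-2\langle\mathcal F_z,Y\mathcal N_z\rangle .
\tag{11}
$$

The equations of motion of $\lambda_z$, $L_z$, $\mu$, $\mathbf G$, $\mathbf B$ and $\mathbf C^z$ are therefore, in this order,

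$$|\mathcal F_z|^2=0,\tag{12a}$$

$$\lambda_z\langle\mathcal F_z,\,v\cdot w\cdot\mathcal N_z\rangle=0\quad\text{for all }v,w,\tag{12b}$$

$$\boldsymbol{\mathcal R}=0,\tag{12c}$$

$$\boldsymbol{\mathcal E}_{IJ}=\tfrac14\sum_z\lambda_zT_{IJ}[\mathcal F_z],\tag{12d}$$

$$\boldsymbol{\mathcal B}_{IJ}=-\tfrac12\sum_z\lambda_zJ_{IJ}[\mathcal F_z],\tag{12e}$$

$$d_{\mathbf H}^\dagger\big(e^{-2\Phi}\lambda_z\mathcal F_z\big)=0 .\tag{12f}$$

We used (12a) to simplify (12c).

On $M$ we use the democratic formulation [9,10]. A *type II background* consists of a Lorentzian metric $G$, a dilaton $\phi$, a two-form $B$ with $H=dB$, and an even (IIA) or odd (IIB) polyform $\tilde F$ obeying

$$
d_H\tilde F=0,\qquad \tilde F_{10-p}=(-1)^{\lfloor p/2\rfloor}*\tilde F_p\quad(0\le p\le5).
\tag{13}
$$

The constant $\tilde F_0$ is the Romans mass [15]. We quote the following result from [9,10]. Given (13), the bosonic equations of IIA, massive IIA and IIB supergravity, including the contributions of the Chern–Simons terms, are

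$$
\mathcal R=0,\qquad
\mathcal E=\tfrac14e^{2\phi}\,T[\tilde F],\qquad
\mathcal B=-\tfrac12e^{2\phi}J[\tilde F],\qquad
d_H^\dagger\tilde F=0 .
\tag{14}
$$

The duality relation makes the last equation equivalent to $d_H\tilde F=0$. Since $|{*\alpha}|^2=-|\alpha|^2$ in Lorentzian signature, it also gives

$$
|\tilde F|^2=0 .
\tag{15}
$$

We complete (2) to a string background configuration in either of two ways.

**Potential configuration.** For $\tilde F=d_HC$, take

$$
\mathbf C^z=C^{(z)},\qquad
\lambda_z=e^{2\phi^{(z)}},\qquad
L_z=\operatorname{span}\{\,d\bar\tau,\ dx^\mu_{z'}\ (z'\ne z)\,\}.
\tag{16}
$$

**Flux configuration.** For any $\tilde F$, take

$$
\mathbf C^z=\bar\tau\,\tilde F^{(z)},\qquad
\lambda_z=\varepsilon\,e^{2\phi^{(z)}},\qquad
L_z=\operatorname{span}\{\,\partial_{\bar\tau},\ dx^\mu_{z'}\ (z'\ne z)\,\}.
\tag{17}
$$

The first is stationary and is the direct analogue of the configuration in [3]. It covers all massless backgrounds on $\mathbb R^{10}$, because $e^B\wedge\tilde F$ is closed and hence exact there. The second covers the Romans mass and topologically non-trivial fluxes as well. Its linear dependence on $\bar\tau$ follows the Scherk–Schwarz origin of the mass in [16].

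Our main result is the following.

> *For every $N\ge1$ and every type II background, the configuration (2) with (16) or (17) satisfies all the equations (12) if and only if the background satisfies the supergravity equations (14).*

We begin the proof with the NS-NS sector, which works as in [2]. The connection and curvature of the product metric are block diagonal, $\nabla_I\nabla_J\Phi$ has no components between different sites, and forms of positive degree on different sites are orthogonal. Hence

$$
\boldsymbol{\mathcal R}=\sum_z\mathcal R^{(z)},\qquad
\boldsymbol{\mathcal E}=\sum_z\mathcal E^{(z)},\qquad
\boldsymbol{\mathcal B}=\sum_z\mathcal B^{(z)} .
\tag{18}
$$

An ultralocal field $\sum_zf^{(z)}$ vanishes if and only if $f$ does. For tensors of positive rank, the summands occupy different components. For scalars, it suffices to set $x_1=\dots=x_N$.

Next we compute the projection. Put $\gamma=1$ for (16) and $\gamma=d\bar\tau$ for (17). In both cases $L_z$ is isotropic of rank $D-10$, and $L_z\cdot\Lambda$ contains every form with a leg on a site other than $z$. Its orthogonal complement consists of the forms $\gamma\wedge\alpha$ with all legs of $\alpha$ on the site $z$. The inner product is non-degenerate on both spaces. Applying $d_{\mathbf H}$, and using $d_H\tilde F=0$ in the case (17), we find

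$$
\mathcal F_z=\gamma\wedge\tilde F^{(z)},\qquad
\mathcal N_z=\sum_{z'\ne z}H^{(z')}\wedge\mathbf C^z .
\tag{19}
$$

Equation (12a) now follows from (15).

Equation (12b) is the only one that sees the coupling between sites. Every term of $\mathcal N_z$ has three legs on a site other than $z$, and each of $v\cdot$ and $w\cdot$ removes at most one leg. Thus $v\cdot w\cdot\mathcal N_z$ keeps at least one such leg. It lies in $L_z\cdot\Lambda$ and is orthogonal to $\mathcal F_z$, so (12b) holds identically.

Since $\lambda_z|\gamma|^2=e^{2\phi^{(z)}}$, the sources in (12d) and (12e) are

$$
\lambda_zT[\mathcal F_z]=\big(e^{2\phi}T[\tilde F]\big)^{(z)},\qquad
\lambda_zJ[\mathcal F_z]=\big(e^{2\phi}J[\tilde F]\big)^{(z)} .
\tag{20}
$$

For (17) we must also check the components along $\bar\tau$. The component $T_{\bar\tau\bar\tau}$ equals $|\tilde F|^2=0$. The components $T_{\bar\tau\mu}$ and $J_{\bar\tau\mu}$ vanish because they pair a form containing $d\bar\tau$ with one that does not. By (18) and (20), equations (12c)–(12e) are equivalent to the first three equations of (14).

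Finally, $e^{-2\Phi}\lambda_z=\pm\rho_z$, where $\rho_z=\prod_{z'\ne z}e^{-2\phi^{(z')}}$. The contractions of $d\rho_z$ and of $H^{(z')}$, $z'\neq z$, with $\mathcal F_z$ vanish, since $\mathcal F_z$ has no legs on those sites. The form $\gamma$ is parallel. Therefore

$$
d_{\mathbf H}^\dagger\big(e^{-2\Phi}\lambda_z\mathcal F_z\big)=\pm\rho_z\,\gamma\wedge\big(d_H^\dagger\tilde F\big)^{(z)},
\tag{21}
$$

and (12f) is equivalent to the last equation of (14). This completes the proof.

We remark that the dilaton coupling in (16) need not be imposed by hand. Leave $\lambda_z>0$ arbitrary, and work where $\tilde F\ne0$. There $T[\tilde F]\neq0$, as shown in Sec. 4, so (12d) forces $\lambda_z=(u\,e^{2\phi})^{(z)}$ for one function $u$ on $M$. Then (12f) and duality give $d_H(u\tilde F)=0$, and hence $du\wedge\tilde F=0$. It follows that $(G,\phi,B,\sqrt u\,\tilde F)$ obeys (13) and (14). Freeing $\lambda_z$ only changes the normalization of the flux.

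The energy of [3] also carries over. Its density is the source of the $\bar\tau\bar\tau$ Einstein equation, which on a solution equals $\mathbf R_{\bar\tau\bar\tau}-\frac12\mathbf G_{\bar\tau\bar\tau}\mathbf R$. For $\varepsilon=-1$, using $\mathcal R=0$, this is

$$
\frac12\sum_zR^{(z)}=\sum_z\Big(2|d\phi|^2-2\nabla^2\phi+\tfrac14|H|^2\Big)^{(z)} .
\tag{22}
$$

Each summand is the integrand found in [3]. With R-R flux it is now evaluated on a solution of the string geometry model, with no limit taken.

## 4. Obstructions in the original model

We now show why the R-R term had to be changed. With $\mathbf A=0$, the equations of motion of $S_0$ are

$$
\begin{gathered}
\boldsymbol{\mathcal R}=0,\qquad
\boldsymbol{\mathcal E}=\tfrac14e^{2\Phi}\Big(T[\tilde{\mathbf F}]-\tfrac12\mathbf G\,|\tilde{\mathbf F}|^2\Big),\\
\boldsymbol{\mathcal B}=-\tfrac12e^{2\Phi}J[\tilde{\mathbf F}],\qquad
d_{\mathbf H}^\dagger\tilde{\mathbf F}=0 .
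\end{gathered}
\tag{23}
$$

In [3] the potentials are ultralocal, and the equations are evaluated with the ultralocal field strength

$$
\tilde{\mathbf F}=\sum_z\tilde F^{(z)} .
\tag{24}
$$

The two prescriptions agree for $B=0$. For $B\ne0$, the wedge products generate components on several sites, which (24) omits. We take (24) as the ansatz and obtain a complete answer.

> *Let $N\ge2$, and consider a type II background with $\tilde F_0=0$ and $\tilde F\not\equiv0$. The configuration (2), (24) satisfies the Bianchi identities and the equations (23) if and only if $H=0$, $\tilde F_1=0$, $\phi$ is constant, and $(G,\phi,B,e^{(N-1)\phi}\tilde F)$ solves (14).*

The Bianchi identities include $d\tilde{\mathbf F}_{p+2}+\mathbf H\wedge\tilde{\mathbf F}_p=0$ for $1\le p\le7$. For $p\neq3$, the part with three legs on $z$ and $p$ legs on $z'\ne z$ is

$$
H^{(z)}\wedge\tilde F_p^{(z')}=0 .
\tag{25}
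$$

The points $x_z$ and $x_{z'}$ are independent. If $H$ is non-zero anywhere, then $\tilde F_p\equiv0$ for $p=1,2,4,5,6,7$. Duality removes the degrees $3,8,9$ as well, contrary to our assumption. Thus $H=0$.

By (15), $|\tilde{\mathbf F}|^2=0$. The component of the Einstein equation between two different sites is then

$$
(\tilde F_1)_\mu(x_z)\,(\tilde F_1)_\nu(x_{z'})=0 ,
\tag{26}
$$

and setting $x_z=x_{z'}$ gives $\tilde F_1=0$. The component on the first site is

$$
\mathcal E_{\mu\nu}(x_1)=\tfrac14\exp\Big(2\sum_z\phi(x_z)\Big)\,T_{\mu\nu}[\tilde F](x_1).
\tag{27}
$$

The tensor $T[\tilde F]$ is non-zero wherever $\tilde F$ is. Indeed, write $\tilde F=n^\flat\wedge P+Q$, with $n$ a unit timelike vector and $P,Q$ spatial. Equation (15) says $|P|^2=|Q|^2$, so $T_{\mu\nu}n^\mu n^\nu=|P|^2>0$ unless $\tilde F=0$. Fixing such a point $x_1$ in (27) and varying $x_2$ shows that $\phi$ is constant.

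Conversely, when these three conditions hold, the Bianchi identities are satisfied and every term in (23) is ultralocal. The equations reduce to (14) with $e^{2\phi}$ replaced by $e^{2N\phi}$. Rescaling $\tilde F$ absorbs this factor and proves the statement.

Thus $AdS_5\times S^5$ and the D3-brane are exact already in the model of [3], after a constant rescaling of the flux. The other D-branes, and all backgrounds with both kinds of flux, are not exact in this ansatz.

Each ingredient of (6) addresses one obstruction. The projector deals with (25), the label on $\mathbf C^z$ with (26), and $\lambda_z$ with (27).

## 5. Consistent truncations to heterotic and type I supergravities

We next set $\mathbf C^z=0$, so that the results of this section hold for both $S$ and $S_0$. The variation $\delta\omega_3=2\operatorname{tr}(\delta\mathbf A\wedge\mathbf F)-d\operatorname{tr}(\mathbf A\wedge\delta\mathbf A)$ has an exact part, which can be absorbed in $\delta\mathbf B$. The equations of motion are

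$$
\begin{gathered}
\boldsymbol{\mathcal R}=\operatorname{tr}|\mathbf F|^2,\qquad
\boldsymbol{\mathcal E}=\operatorname{tr}T[\mathbf F],\qquad
\boldsymbol{\mathcal B}=0,\\
e^{2\Phi}D_I\big(e^{-2\Phi}\mathbf F^{IJ}\big)+\tfrac12\tilde{\mathbf H}^{JKL}\mathbf F_{KL}=0,
\end{gathered}
\tag{28}
$$

with $\tilde{\mathbf H}$ replacing $\mathbf H$ in (8). In ten dimensions these are the equations of the heterotic supergravity considered in [3], with the couplings absorbed in the normalization of the fields.

The ultralocal choice $\mathbf A=\sum_zA^{(z)}$ produces terms such as $[A_\mu(x_z),A_\nu(x_{z'})]$ in $\mathbf F$ and $\operatorname{tr}(A^{(z)}\wedge dA^{(z')})$ in $\omega_3$. We avoid them by using the freedom in the size of the matrices. Let $A$ be in the 496-dimensional adjoint representation of $SO(32)$ or $E_8\times E_8$, and take

$$
\mathbf A=\operatorname{diag}\big(A^{(1)},\dots,A^{(N)}\big).
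\tag{29}
$$

This is the discretized loop group connection associated with $A$.

> *For every $N$, the configuration (2), (29) satisfies (28) if and only if $(G,\phi,B,A)$ solves heterotic supergravity.*

Different blocks multiply to zero, so $\mathbf F=\operatorname{diag}(F^{(1)},\dots,F^{(N)})$ and $\omega_3(\mathbf A)=\sum_z\omega_3(A)^{(z)}$. Hence $\tilde{\mathbf H}$, $\operatorname{tr}|\mathbf F|^2$ and $\operatorname{tr}T[\mathbf F]$ are ultralocal. By (18), the first three equations of (28) are equivalent to their ten-dimensional counterparts.

The last equation is block diagonal. Its block $z$ involves only indices on the site $z$, and equals the pullback of the ten-dimensional Yang–Mills equation. That expression lies in the chosen gauge algebra, so the remaining matrix components impose nothing. This proves the statement.

As in [3], type I supergravity follows from the $SO(32)$ case by the invertible redefinition $G\to e^{-\phi}G$, $\phi\to-\phi$, $B\to C_2$. Its embedding is therefore exact too.

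## 6. T-symmetry

Refs. [7,8] require the dimensionally reduced type II action to be invariant under a generalized T-duality. We verify that (6) meets this requirement.

Let $\mathbf A=0$, and let all fields be independent of a coordinate $y$ with $k=\mathbf G_{yy}\ne0$. Write

$$
\mathbf G=\hat G+k\,\vartheta^2,\qquad
\vartheta=dy+a,\qquad
\mathbf B=\hat B+dy\wedge b .
\tag{30}
$$

Then $\mathbf H=\hat H-\vartheta\wedge db$, where $\hat H=d\hat B+a\wedge db$. The Buscher transformation [17] is

$$
k'=1/k,\qquad a'=b,\qquad b'=a,\qquad
\hat B'=\hat B-a\wedge b,\qquad
\Phi'=\Phi-\tfrac12\log|k| .
\tag{31}
$$

It preserves $\hat G$, $\hat H$, $\mu$ and, up to a total derivative, the NS-NS action [17,18].

For polyforms $\alpha,\beta$ without $dy$, define as in [19]

$$
\mathsf T(\alpha+\vartheta\wedge\beta)=\beta+\vartheta'\wedge\alpha,\qquad \vartheta'=dy+b .
\tag{32}
$$

Direct calculation gives

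$$
\begin{aligned}
d_{\mathbf H}(\alpha+\vartheta\wedge\beta)&=(d_{\hat H}\alpha+da\wedge\beta)-\vartheta\wedge(d_{\hat H}\beta+db\wedge\alpha),\\
|\alpha+\vartheta\wedge\beta|^2&=|\alpha|^2+k^{-1}|\beta|^2 .
\end{aligned}
\tag{33}
$$

It follows that $d_{\mathbf H'}\mathsf T=-\mathsf T\,d_{\mathbf H}$, and that $\mathsf T$ multiplies the inner product by $k$.

Decompose $v=\hat v+r\,\partial_y+s\,\vartheta$. Here $\hat v$ is a vector plus a one-form on the reduced space, with the vector lifted to the kernel of $\vartheta$. Then

$$
v\cdot(\alpha+\vartheta\wedge\beta)=(\hat v\cdot\alpha+r\beta)+\vartheta\wedge(s\alpha-\hat v\cdot\beta).
\tag{34}
$$

Consequently $\mathsf T\,v\cdot=t(v)\cdot\mathsf T$, where $t(v)=-\hat v+s\,\partial_y+r\,\vartheta'$ and $\hat v$ is now lifted with $\vartheta'$. The map $t$ preserves the $O(D,D)$ pairing. We complete (31) by

$$
\mathbf C'^z=\mathsf T\mathbf C^z,\qquad L'_z=t(L_z),\qquad \lambda'_z=\lambda_z/k .
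\tag{35}
$$

The map $\mathsf T$ sends $L_z\cdot\Lambda$ to $L_z'\cdot\Lambda$ and preserves orthogonality, so it intertwines the projectors. Therefore $\mathcal F_z'=-\mathsf T\mathcal F_z$, and $\lambda_z|\mathcal F_z|^2$ is invariant.

This proves T-symmetry for either sign of $k$. It includes both cases studied in [7], the spatial directions and $\bar\tau$. There is no conflict with the near-uniqueness argued in [8], which assumes the minimal set of fields.

## 7. Conclusion and Discussion

We have shown that the single model (6) contains all five ten-dimensional supergravities, and massive IIA supergravity, as exact consistent truncations. The limit $\alpha'\to0$ in [3] is therefore a feature of the particular R-R term and ansatz used there. It is not forced by string geometry, by gauge invariance or by T-symmetry. Since the action is unchanged when the R-R fields vanish, the tree-level derivations of perturbative strings in [4–6] are unaffected.

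The statements are proved in the regularization (1). The resulting ten-dimensional equations do not depend on $N$, but we have not constructed a continuum functional integral. As in [2,3], these equations are those of two-derivative supergravity. Exactness refers to the extension of the string and does not include higher-curvature corrections.

Two questions remain open. First, Sec. 4 does not exclude that $S_0$ admits all backgrounds with the NS-NS fields (2) and R-R field strengths that are not ultralocal. Second, we have not analyzed fluctuations around the R-R backgrounds, where the projector makes the kinetic term degenerate. In particular, we do not claim to derive a sigma model with R-R flux. Such a derivation needs a classical solution for an extended string to expand around, and (16) and (17) provide one for every type II supergravity solution.
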